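\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Sharp Redundancy Bounds for Fano Codes\\ over Every Code Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fano introduced, and Rissanen, Horibe and Kraj\v{c}i \emph{et al.} analyzed, prefix codes built by repeatedly cutting a list of symbols into parts of nearly equal probability. Kraj\v{c}i \emph{et al.} proved that binary and ternary Fano codes have redundancy at most $1-p_{\min}$, and conjectured the same bound for every code alphabet size $D$. This paper proves the conjecture in a stronger form. For every source with at least $D$ symbols the redundancy is at most $1-c_Dp_{\min}$, and the best constant $c_D$ is determined for every $D$. For example, $c_3=3$, and $c_D=2D/\log_2D$ for $D\ge6$. The analysis uses only one property of the code: the probabilities of any two parts of a cut differ by at most the smallest symbol probability in the earlier part. Every cut that minimizes a strictly Schur-convex measure of imbalance has this property. We also show that the redundancy is at most $\rho_D+O(p_{\max})$ for fixed $D$, with the best constant $\rho_D$. For binary codes this constant is $0.0861$, the same as in Gallager's bound for Huffman codes.
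\end{abstract}

\section{Introduction}

Consider a source with $n\ge2$ symbols whose probabilities are $p_1\ge p_2\ge\dots\ge p_n>0$. A prefix code over an alphabet of $D\ge2$ letters gives symbol $j$ a codeword of length $l_j$. The expected length and the entropy in base $D$ are
\[
L\triangleq\sum_{j=1}^n p_jl_j,\qquad H\triangleq\sum_{j=1}^n p_j\log_D\frac1{p_j}.
\]
Fano's construction cuts the sorted list into $D$ consecutive parts whose probabilities are as equal as possible. It assigns one letter to each part and repeats inside the parts. The problem is to bound the redundancy $L-H$ of the resulting code.

\subsection{Background}

Shannon \cite{Shannon} gave a code with redundancy below $1$, and Fano \cite{Fano} gave the splitting construction. Huffman \cite{Huffman} then found the optimal code. Gallager \cite{Gallager} showed that a binary Huffman code has redundancy at most $p_1+\sigma$, where
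\[
\sigma\triangleq1-\log_2e+\log_2\log_2e\approx0.0861 .
\]

Fano's code is not optimal and has no formula for its codeword lengths, so it needs a separate analysis. Rissanen \cite{Rissanen} and Horibe \cite{Horibe} bounded the cost of binary weight-balanced trees. Rueda and Oommen \cite{Rueda} studied modified Fano codes that come closer to Huffman's. The closest earlier work is by Kraj\v{c}i, Liu, Mike\v{s} and Moser \cite{KLMM}. They proved $L\le H+1-p_n$ for $D=2$ and $D=3$, with the improvement $L\le H+1-2p_n$ for $D=2$, and conjectured that the first inequality holds for every $D$. To our knowledge, even $L\le H+1$ has not previously been proved for $D\ge4$.

\subsection{Contributions}

\begin{itemize}
\item We show that every Fano split satisfies a balance constraint between \emph{all} pairs of parts. The same constraint on neighboring parts alone does not imply $L\le H+1$.
\item We prove $L\le H+1-c_Dp_n$ for all $n\ge D$ and every code that satisfies the constraint. Since $c_D\ge2$, this settles the conjecture of \cite{KLMM}. It also improves the ternary bound from $1-p_n$ to $1-3p_n$. For each $D$, some source attains the new bound.
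\item We prove a bound of Gallager's form for Fano codes. Its constant term is optimal for every $D$. We do not optimize its coefficient of $p_1$.
\end{itemize}

\subsection{Organization}

Sec.~\ref{sec:scheme} defines the codes and states the conjecture. Sec.~\ref{sec:main} states the constraint and Thms.~\ref{thm:main} and~\ref{thm:split}. Sec.~\ref{sec:lemmas} derives Thm.~\ref{thm:main} from four lemmas, and Sec.~\ref{sec:proofs} proves these lemmas and Thm.~\ref{thm:split}. Sec.~\ref{sec:extension} treats sources with small $p_1$. Sec.~\ref{sec:implementation} discusses computation, and Sec.~\ref{sec:conclusion} concludes.

\section{Fano Coding by Balanced Partitioning}\label{sec:scheme}

\subsection{Coding Scheme}

A \emph{group} $A$ is a nonempty set of consecutive symbols. Write $W(A)$, $M(A)$ and $m(A)$ for the total, the largest and the smallest of its probabilities. A \emph{splitting code} is a tree of groups with root $\{1,\dots,n\}$, formed as follows.
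\begin{enumerate}
\item A singleton is a leaf.
\item A group with $2\le|A|\le D$ is split into singletons.
\item A group with $|A|>D$ is split into exactly $D$ groups.
\end{enumerate}
The length $l_j$ is the depth of the leaf $\{j\}$. The parts of a split are denoted by $A_1,A_2,\dots$ from left to right, and we abbreviate $W_i=W(A_i)$, $M_i=M(A_i)$ and $m_i=m(A_i)$. Since the list is sorted,
\begin{equation}\label{eq:sorted}
M_1\ge m_1\ge M_2\ge m_2\ge\cdots .
\end{equation}

A \emph{Fano code} is a splitting code in which every split of the third kind minimizes
\begin{equation}\label{eq:gini}
G(W_1,\dots,W_D)\triangleq\sum_{i<j}|W_i-W_j| .
\end{equation}
Ties may be broken in any way. Thm.~\ref{thm:split} also covers other ways of making ``as equal as possible'' precise.

\subsection{The Conjectured Bound}

The inequality conjectured in \cite{KLMM} is
\begin{equation}\label{eq:conj}
L\le H+1-p_n .
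\end{equation}
Its substance lies in the range $n\ge D$. If $n<D$, then $L=1$, and Lemma~\ref{lem:entropy}(a) below gives $H\ge p_n\,n\log_Dn$, with equality for the uniform source. In that range, therefore, \eqref{eq:conj} holds for all sources on $n$ symbols if and only if $n^n\ge D$. When $n^n<D$, no prefix code for the uniform source satisfies it.

\subsection{Balance Between Neighbors Is Not Sufficient}

In an optimal split, moving one symbol across one boundary cannot improve the balance. This gives $|W_i-W_{i+1}|\le m_i$. For large $D$ this condition is too weak.

To see this, take three symbols of probability $(1-(D-2)\epsilon)/3$ and $D-2$ symbols of probability $\epsilon$. Put the first two symbols in one part and every other symbol in its own part. The neighbor condition holds. As $\epsilon\to0$, however, the redundancy tends to $5/3-\log_D3$, which exceeds $1$ for $D\ge6$.

\section{A Sharp Bound and a Pairwise Constraint}\label{sec:main}

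\subsection{A Constraint that Guarantees the Bound}

Call a splitting code \emph{pairwise balanced} if each of its splits satisfies
\begin{equation}\label{eq:constraint}
|W_i-W_j|\le m_i\qquad\text{for all } i<j .
\end{equation}
A split into singletons satisfies \eqref{eq:constraint} automatically. With two parts, \eqref{eq:constraint} is the familiar balance property of a binary Fano split. It is also the difference condition in the SEAD constraint of Antonini, Gimelshein and Wesel \cite{AGW}, who analyze feedback encoders through that constraint instead of through a particular partitioning rule. We use \eqref{eq:constraint} in the same role.

For $0\le k\le D$, define
\begin{equation}\label{eq:u}
u_D(k)\triangleq(D+k)\ln(D+k)-2k\ln D,\qquad
c_D\triangleq\min_{k\in\{0,\dots,D\}}\frac{u_D(k)}{\ln D}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge D\ge2$. Every pairwise balanced code satisfies
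\begin{equation}\label{eq:main}
L\le H+1-c_D\,p_n .
\end{equation}
The constants are
\[
c_2=2,\quad c_3=3,\quad c_4=6\log_46-4,\quad c_5=9\log_59-8,\quad c_D=\frac{2D}{\log_2D}\ \ (D\ge6).
\]
If $k$ attains the minimum in \eqref{eq:u}, then equality holds in \eqref{eq:main} for the uniform source on $D+k$ symbols.
\end{theorem}

See Sec.~\ref{sec:mainproof} for the proof.

\subsection{Partitioning Rules that Enforce the Constraint}

Let $x,y\in\mathbb R^D$ have equal sums, and let $T_r(x)$ be the sum of the $r$ largest entries of $x$. We say that $x$ is \emph{majorized} by $y$ if $T_r(x)\le T_r(y)$ for every $r$. By the theorem of Hardy, Littlewood and P\'olya \cite{HLP}, this holds if and only if $\sum_if(x_i)\le\sum_if(y_i)$ for every convex $f:\mathbb R\to\mathbb R$. This is the only cited result that our proofs use.

A function $F$ is \emph{strictly Schur-convex} if $F(x)<F(y)$ whenever $x$ is majorized by $y$ and is not a rearrangement of $y$. The function \eqref{eq:gini} has this property, because
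\[
G(x)=2\sum_{r=1}^DT_r(x)-(D+1)\sum_{i=1}^Dx_i .
\]
Other standard examples are $\sum_ix_i^2$ and, on positive vectors, $\sum_ix_i\ln x_i$. Minimizing the latter selects the split of largest entropy.

\begin{theorem}\label{thm:split}
Suppose that a split of a group into $D$ parts minimizes a strictly Schur-convex function of $(W_1,\dots,W_D)$. Then
\begin{equation}\label{eq:twosided}
-M_{i+1}\le W_i-W_j\le m_i\qquad\text{for all } i<j .
\end{equation}
In particular, the split satisfies \eqref{eq:constraint}.
\end{theorem}

See Sec.~\ref{sec:splitproof} for the proof. Since $c_D\ge2$ for every $D$, the two theorems give the following.

\begin{corollary}
For all $n\ge D\ge2$, every Fano code satisfies \eqref{eq:main}, and hence the conjectured bound \eqref{eq:conj}. The constant $c_D$ cannot be increased.
\end{corollary}

\section{Four Lemmas and the Proof of Theorem \ref{thm:main}}\label{sec:lemmas}

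As in the binary analyses \cite{Rissanen,Horibe}, we account for the redundancy split by split, using the grouping rule for entropy. We work with unnormalized weights, which we still denote by $p_j$. For nonnegative $x_1,\dots,x_r$ with sum $X>0$, and for $t>0$, let
\[
\cE(x_1,\dots,x_r)\triangleq\sum_{i=1}^rx_i\ln\frac X{x_i},\qquad
\psi_t(x)\triangleq x\ln\frac xt-x+t ,
\]
with $0\ln0=0$. Write $\cE(A)$ for the value of $\cE$ on the weights in $A$.

For a node $A$ of the code tree, let $l_j^A$ be the depth of symbol $j$ below $A$. Define the \emph{surplus} of $A$ by
\begin{equation}\label{eq:S}
S(A)\triangleq\cE(A)-\ln D\sum_{j\in A}p_j\,(l_j^A-1).
\end{equation}
At the root, $S=(H+1-L)\ln D$. A singleton has $S(A)=W(A)\ln D$, and a node with $2\le|A|\le D$ has $S(A)=\cE(A)$. Multiplying all weights by a positive constant multiplies $S$ by that constant and preserves \eqref{eq:constraint}.

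\subsection{Statements of the Lemmas}

\begin{lemma}\label{lem:entropy}
The following hold.
\begin{enumerate}
\item[(a)] $\cE$ is homogeneous of degree one and nondecreasing in each argument. Hence $\cE(A)\ge m(A)\,|A|\ln|A|$.
\item[(b)] For every split of $A$, we have $\cE(A)=\cE(W_1,W_2,\dots)+\sum_i\cE(A_i)$.
\item[(c)] $0\le\psi_t(x)\le(x-t)^2/t$.
\item[(d)] If $x_1,\dots,x_r$ have mean $a$, then $\sum_ix_i\ln(x_i/a)\le\sum_i\psi_t(x_i)$ for every $t>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:half}
Suppose that a split satisfies \eqref{eq:constraint} and that $|A_i|\ge2$. Then $W_j\ge W_i/2$ for every $j$.
\end{lemma}

\begin{lemma}\label{lem:u}
For every integer $0\le k\le D$, we have $u_D(k)\ge2k\ln2$. If $k\ge1$, then also $u_D(k)\ge\ln(27/4)$.
\end{lemma}

The last lemma is the main step. It finds one reference level $t$ at which every part with two or more symbols can pay for its own deviation and still keep the surplus of a uniform pair.

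\begin{lemma}\label{lem:key}
Let $A$ be a node of a pairwise balanced code with $|A|>D$, scaled so that $m(A)=1$. Let $J=\{i:|A_i|\ge2\}$, and suppose that
\begin{equation}\label{eq:hyp}
S(A_i)\ge m_i\ln(27/4)\qquad\text{whenever }|A_i|\ge3 .
\end{equation}
Set $t=\min_{i\in J}(W_i+m_i)-1$. Then $t\ge2$, and
\[
S(A_i)-\psi_t(W_i)\ge2\ln2\qquad\text{for every } i\in J .
\]
\end{lemma}

\subsection{Proof of Thm. \ref{thm:main} from the Lemmas}\label{sec:mainproof}

\begin{IEEEproof}
We prove the following statement by induction on $|A|$. If $|A|\ge D$ and exactly $k$ parts of $A$ are not singletons, then
\begin{equation}\label{eq:induction}
S(A)\ge u_D(k)\,m(A).
\end{equation}
At the root, \eqref{eq:induction} gives \eqref{eq:main}.

If $|A|=D$, then $k=0$ and \eqref{eq:induction} follows from Lemma~\ref{lem:entropy}(a). Now let $|A|>D$, so that $k\ge1$, and scale the weights so that $m(A)=1$.

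We first verify \eqref{eq:hyp}. If $3\le|A_i|\le D$, then $S(A_i)=\cE(A_i)\ge m_i\ln27$. If $|A_i|>D$, then some part of $A_i$ is not a singleton, and \eqref{eq:hyp} follows from the induction hypothesis and Lemma~\ref{lem:u}. Thus Lemma~\ref{lem:key} applies. Let $J$ and $t$ be as in that lemma.

By \eqref{eq:S} and Lemma~\ref{lem:entropy}(b),
\[
S(A)=\cE(W_1,\dots,W_D)+\sum_{i=1}^D\bigl(S(A_i)-W_i\ln D\bigr).
\]
The terms of this sum that belong to singletons vanish. Let $a=\frac1k\sum_{i\in J}W_i$, and note that $a\ge2$. Let $z$ be the vector obtained from $(W_1,\dots,W_D)$ by replacing $W_i$ with $a$ for each $i\in J$. The two vectors have the same sum, so
\[
\cE(W_1,\dots,W_D)=\cE(z)-\sum_{i\in J}W_i\ln\frac{W_i}a .
\]
Therefore
\begin{equation}\label{eq:twoterms}
S(A)=\bigl[\cE(z)-ka\ln D\bigr]+\sum_{i\in J}\Bigl(S(A_i)-W_i\ln\frac{W_i}a\Bigr).
\end{equation}
By Lemma~\ref{lem:entropy}(d) and Lemma~\ref{lem:key}, the sum in \eqref{eq:twoterms} is at least $2k\ln2$.

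By Lemma~\ref{lem:half}, each singleton part has weight at least $a/2$. Lemma~\ref{lem:entropy}(a) then bounds the bracket in \eqref{eq:twoterms}:
\begin{align*}
\cE(z)-ka\ln D
&\ge\frac a2\Bigl[\cE(\underbrace{1,\dots,1}_{D-k},\underbrace{2,\dots,2}_{k})-2k\ln D\Bigr]\\
&=\frac a2\bigl[u_D(k)-2k\ln2\bigr]\ \ge\ u_D(k)-2k\ln2 .
\end{align*}
The last step uses $a\ge2$ and Lemma~\ref{lem:u}. Adding the two bounds proves \eqref{eq:induction}.

For the uniform source on $D+k$ symbols with $0\le k\le D$, constraint \eqref{eq:constraint} forces the root to split into $k$ pairs and $D-k$ singletons. Then $L=1+2k/(D+k)$, so $H+1-L=p_n\,u_D(k)/\ln D$. This proves the statement about equality.

It remains to evaluate $c_D$. As a function of a real variable $k>-D$, the function $u_D$ is convex, with its minimum where $D+k=D^2/e$. Hence the minimum in \eqref{eq:u} is attained at $k=0$ for $D=2$, and at $k=D$ for $D\ge6$. For the other three values of $D$, we compare $e^{u_D(k)}$ at the two integers nearest the real minimizer:
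\[
D=3:\ 3^3<4^4/3^2;\qquad D=4:\ 6^6/4^4<5^5/4^2;\qquad D=5:\ 9^9/5^8<10^{10}/5^{10}.
\]
The minimizers are $k=0$, $k=2$ and $k=4$, respectively.
\end{IEEEproof}

\section{Proofs of Lemmas \ref{lem:entropy}--\ref{lem:key} and Theorem \ref{thm:split}}\label{sec:proofs}

\subsection{Proofs of the Lemmas}

\begin{IEEEproof}[Proof of Lemma \ref{lem:entropy}]
Homogeneity is clear, and $\partial\cE/\partial x_i=\ln(X/x_i)\ge0$. This proves (a). For (b), write $\ln(W(A)/p_j)=\ln(W(A)/W_i)+\ln(W_i/p_j)$ for $j\in A_i$. For (c), apply $1-1/y\le\ln y\le y-1$ with $y=x/t$; the case $x=0$ is immediate. For (d), the right side minus the left side equals $r\psi_t(a)$, which is nonnegative.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:half}]
If $j<i$, then $W_i\le W_j+m_j\le2W_j$. If $j>i$, then $W_j\ge W_i-m_i\ge W_i/2$, because $A_i$ has at least two symbols.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:u}]
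The function $v(k)=u_D(k)-2k\ln2$ is convex on $[0,D]$. It satisfies $v(D)=0$ and $v'(D)=1-\ln(2D)<0$. Hence $v\ge0$ on $[0,D]$.

For $k\ge2$, this gives $u_D(k)\ge\ln16>\ln(27/4)$. For $k=1$, we have $u_2(1)=\ln(27/4)$, and $u_D(1)$ increases with $D\ge2$, because its derivative in $D$ is $\ln(D+1)+1-2/D>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:key}]
For $i\in J$ we have $W_i+m_i\ge3m_i\ge3$, so $t\ge2$. Let $j\in J$ attain the minimum that defines $t$, and fix $i\in J$. By \eqref{eq:constraint} and $m_i,m_j\ge1$,
\[
W_i-W_j\le\max\{m_i,m_j\}\le m_i+m_j-1 .
\]
Together with the definition of $t$, this gives
\begin{equation}\label{eq:window}
W_i-m_i\le t\le W_i+m_i-1 .
\end{equation}
We distinguish three cases.

\emph{Case 1: $W_i\le t$.} The logarithmic term of $\psi_t(W_i)$ is nonpositive, so $\psi_t(W_i)\le t-W_i\le m_i-1$. Also $S(A_i)\ge2m_i\ln2$, by Lemma~\ref{lem:entropy}(a) if $|A_i|=2$ and by \eqref{eq:hyp} otherwise. Hence
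\[
S(A_i)-\psi_t(W_i)\ge2\ln2+(2\ln2-1)(m_i-1)\ge2\ln2 .
\]

\emph{Case 2: $W_i>t$ and $|A_i|\ge3$.} By \eqref{eq:window}, we have $0<W_i-t\le m_i$ and $t\ge2m_i$. Lemma~\ref{lem:entropy}(c) gives $\psi_t(W_i)\le m_i/2$. Since $27/16>\sqrt e$ and $m_i\ge1$,
\[
S(A_i)-\psi_t(W_i)\ge m_i\Bigl(\ln\frac{27}4-\frac12\Bigr)>2\ln2 .
\]

\emph{Case 3: $W_i>t$ and $|A_i|=2$.} Let the two weights be $x\ge y\ge1$, and put $s=\max\{2,x\}$. By \eqref{eq:window} and $t\ge2$, we have $s\le t<W_i$. The quantity $\psi_\tau(W_i)$ decreases in $\tau$ for $\tau<W_i$. Therefore
\[
S(A_i)-\psi_t(W_i)\ge\cE(x,y)-\psi_s(x+y)=g(x)+g(y)-s,
\]
where $g(w)\triangleq w\ln(s/w)+w$. The function $g$ increases on $(0,s]$. If $x\le2$, then $s=2$, and the right side is at least $2g(1)-2=2\ln2$. If $x>2$, then $g(x)=s$, and the right side equals $g(y)\ge g(1)=1+\ln s>2\ln2$.
\end{IEEEproof}

\subsection{Proof of Thm. \ref{thm:split}}\label{sec:splitproof}

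\begin{IEEEproof}
Suppose that one of the inequalities in \eqref{eq:twosided} fails. We move several boundaries at once and obtain another split into $D$ nonempty parts. For the new split, $\sum_kf(W_k)$ will be no larger for every convex $f$, and strictly smaller for $f(x)=x^2$. The new vector of weights is then majorized by the old one and is not a rearrangement of it, which contradicts minimality.

We use the fact that for convex $f$ and $h\ge0$, the increment $f(x+h)-f(x)$ is nondecreasing in $x$. It is strictly increasing when $f(x)=x^2$ and $h>0$.

\emph{Upper inequality.} Choose $i<j$ with $W_i-m_i>W_j$ and with $j-i$ as small as possible. Put
\[
B_k=W_k-m_k,\quad\mu_k=m_k\quad(i\le k<j),\qquad B_j=W_j,\quad\mu_j=0 .
\]
By the choice of the pair, $B_k\le W_j<B_i$ for $i<k\le j$. The sequence $\mu_k$ is nonincreasing by \eqref{eq:sorted}.

Move the last symbol of each of $A_i,\dots,A_{j-1}$ into the next part. All parts remain nonempty, since $B_i>0$. The weight of part $i$ falls from $B_i+\mu_i$ to $B_i$. For $i<k\le j$, the weight of part $k$ changes from $B_k+\mu_k$ to $B_k+\mu_{k-1}$. Now
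\begin{align*}
\sum_{k=i+1}^j\bigl[f(B_k+\mu_{k-1})-f(B_k+\mu_k)\bigr]
&\le\sum_{k=i+1}^j\bigl[f(B_i+\mu_{k-1})-f(B_i+\mu_k)\bigr]\\
&=f(B_i+\mu_i)-f(B_i).
\end{align*}
So the increase over parts $i+1,\dots,j$ is at most the decrease at part $i$. For $f(x)=x^2$, the term $k=j$ makes the inequality strict.

\emph{Lower inequality.} Choose $i<j$ with $W_j>W_i+M_{i+1}$ and with $j-i$ as small as possible. Put $\nu_k=M_k$ for $i<k\le j$, and $\nu_{j+1}=0$. By the choice of the pair, $W_k\ge W_j-\nu_{k+1}$ for $i<k\le j$.

Move the first symbol of each of $A_{i+1},\dots,A_j$ into the previous part. All parts remain nonempty, since $W_j>M_{i+1}\ge M_j$. Part $i$ gains weight $M_{i+1}$. For $i<k\le j$, part $k$ loses weight $\nu_k-\nu_{k+1}\ge0$. Now
\begin{align*}
\sum_{k=i+1}^j\bigl[f(W_k)-f(W_k-\nu_k+\nu_{k+1})\bigr]
&\ge\sum_{k=i+1}^j\bigl[f(W_j-\nu_{k+1})-f(W_j-\nu_k)\bigr]\\
&=f(W_j)-f(W_j-M_{i+1})\\
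&\ge f(W_i+M_{i+1})-f(W_i).
\end{align*}
So the decrease over parts $i+1,\dots,j$ is at least the increase at part $i$. For $f(x)=x^2$, the last inequality is strict.

This proves \eqref{eq:twosided}. Constraint \eqref{eq:constraint} follows because $M_{i+1}\le m_i$.
\end{IEEEproof}

\section{Extension to Sources with Small Probabilities}\label{sec:extension}

Thm.~\ref{thm:main} allows a redundancy close to $1$ when $p_n$ is small, and this does occur when $p_1$ is close to $1$. When every probability is small, a better bound holds.

\subsection{A Bound in Terms of the Largest Probability}

Define
\begin{equation}\label{eq:rho}
\rho_D\triangleq\max_{1\le x\le2}\Bigl(2-\frac2x-\log_Dx\Bigr)=
\begin{cases}\sigma,&D=2,\\ 1-\log_D2,&D\ge3.\end{cases}
\end{equation}
The maximum is attained at $x=\min\{2,\,2\ln D\}$.

\begin{theorem}\label{thm:pmax}
For all $n,D\ge2$, every pairwise balanced code, and in particular every Fano code, satisfies
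\begin{equation}\label{eq:pmax}
L-H\le\rho_D+\frac{D^2+4D+1}{2\ln D}\,(p_1-p_n).
\end{equation}
There is a sequence of uniform sources with $p_1\to0$ on which the redundancy of every such code tends to $\rho_D$.
\end{theorem}

The proof treats nearly uniform nodes first. It then charges the remaining nodes to the total decrease $p_1-p_n$ along the list. For a node $A$, abbreviate $W=W(A)$, $M=M(A)$ and $m=m(A)$, and define
\[
R(A)\triangleq\ln D\sum_{j\in A}p_jl_j^A-\cE(A).
\]
At the root, $R=(L-H)\ln D$.

We will use the following estimate twice. Suppose that $x_1,\dots,x_r\ge0$ have sum $X$ and lie in an interval of length $h$. Their variance is at most $h^2/4$, so Lemma~\ref{lem:entropy}(c) and (d), with $t=X/r$, give
\begin{equation}\label{eq:variance}
X\ln r-\cE(x_1,\dots,x_r)\le\frac{r^2h^2}{4X}.
\end{equation}

\subsection{Uniform and Nearly Uniform Nodes}

Let $\lambda(N)$ be the expected length of a pairwise balanced code for $N$ equiprobable symbols, with $\lambda(1)=0$. In such a code, \eqref{eq:constraint} says that the sizes of the parts of each split differ by at most one.

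Write $N=xD^h$, where $h$ is an integer and $1\le x<D$. By induction on $d\le h$, there are $D^d$ nodes at depth $d$, each of size $\lfloor N/D^d\rfloor$ or $\lceil N/D^d\rceil$. A symbol that is alone in its node at depth $h$ has length $h$, and every other symbol has length $h+1$. If $x\le2$, exactly $N-D^h$ of the nodes at depth $h$ are pairs. If $x\ge2$, none is a singleton. Hence
\begin{equation}\label{eq:lambda}
\lambda(N)=h+\min\{1,\,2-2/x\}.
\end{equation}
It follows that $\lambda$ is nondecreasing and that $\lambda(N)-\log_DN\le\rho_D$.

Call a node $A$ \emph{flat} if $|A|(M-m)<2m$. Singletons are flat, and so are all parts of a flat node.

\begin{lemma}\label{lem:flat}
Every flat node of a pairwise balanced code satisfies $R(A)\le W\rho_D\ln D+(M-m)/2$.
\end{lemma}

\begin{IEEEproof}
Let $N=|A|$. We first show by induction on $N$ that
\begin{equation}\label{eq:flatlength}
\sum_{j\in A}p_jl_j^A\le W\lambda(N).
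\end{equation}
For $N\le D$ this is an equality. Let $N>D$, and write $N_i=|A_i|$.

Suppose that $N_i\ge N_j+2$ for some $i$ and $j$. Then \eqref{eq:constraint} gives $(N_j+2)m-N_jM\le M$. Since $N\ge2N_j+2$, it follows that
\[
m\le(N_j+1)(M-m)\le N(M-m)/2,
\]
which contradicts flatness. So there is a $b\ge1$ such that every part has size $b$ or $b+1$. These are the sizes that occur for the uniform source, so $\lambda(N)=1+\sum_iN_i\lambda(N_i)/N$.

Suppose that $N_i=b+1$ and $N_j=b$. We claim that $W_i/(b+1)\le W_j/b$. For $i>j$ this follows from \eqref{eq:sorted}. For $i<j$, removing the smallest weight cannot lower the mean, and so
\[
\frac{W_i}{b+1}\le\frac{W_i-m_i}b\le\frac{W_j}b .
\]
Consequently, the share of the weight in the parts of size $b+1$ is at most their share of the symbols. By the induction hypothesis and $\lambda(b+1)\ge\lambda(b)$,
\[
\sum_{j\in A}p_jl_j^A\le W+\sum_iW_i\lambda(N_i)\le W+W\sum_i\frac{N_i}N\lambda(N_i)=W\lambda(N).
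\]
This proves \eqref{eq:flatlength}, which gives
\[
R(A)\le W\rho_D\ln D+\bigl(W\ln N-\cE(A)\bigr).
\]
By \eqref{eq:variance} and $W\ge Nm$, the last term is at most $N(M-m)^2/(4m)$. By flatness, this is at most $(M-m)/2$.
\end{IEEEproof}

\subsection{Proof of Thm. \ref{thm:pmax}}

\begin{IEEEproof}
Put $\Gamma=D^2/4+D$ and $K=2\Gamma+1/2=(D^2+4D+1)/2$. We prove by induction on $|A|$ that every node that is not flat satisfies
\begin{equation}\label{eq:nonflat}
R(A)\le W\rho_D\ln D+K(M-m)-\frac{DM^2}W .
\end{equation}
Applied at the root, \eqref{eq:nonflat} or Lemma~\ref{lem:flat} gives \eqref{eq:pmax}.

Let $A$ be a node that is not flat. If $A$ has fewer than $D$ parts, pad the list of part weights with zeros. In every case the numbers $W_1,\dots,W_D$ lie in an interval of length $M$. By Lemma~\ref{lem:entropy}(b) and \eqref{eq:variance},
\[
R(A)-\sum_iR(A_i)=W\ln D-\cE(W_1,\dots,W_D)\le\frac{D^2M^2}{4W}.
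\]
It is therefore enough to show that
\begin{equation}\label{eq:goal}
\sum_iR(A_i)+\frac{\Gamma M^2}W\le W\rho_D\ln D+K(M-m).
\end{equation}

\emph{Case 1: every part is flat.} We first note that $M^2/W\le2(M-m)$. If $M\ge2m$, this holds because $M^2/W\le M$. If $M<2m$, then $M^2/W\le4m/|A|\le2(M-m)$, because $A$ is not flat. By Lemma~\ref{lem:flat} and \eqref{eq:sorted},
\[
\sum_iR(A_i)\le W\rho_D\ln D+(M-m)/2 .
\]
These two bounds give \eqref{eq:goal}.

\emph{Case 2: some part is not flat.} Then $|A|>D$. Let $A_i$ be the first such part, and put $\Lambda=M-M_i$. By \eqref{eq:sorted},
\[
\sum_{j<i}(M_j-m_j)\le\Lambda,\qquad\sum_{j\ge i}(M_j-m_j)\le M-m-\Lambda .
\]
Apply Lemma~\ref{lem:flat} to the flat parts and \eqref{eq:nonflat} to the others, keeping the negative term of \eqref{eq:nonflat} only for $A_i$. This gives
\begin{equation}\label{eq:children}
\sum_jR(A_j)\le W\rho_D\ln D+K(M-m)-2\Gamma\Lambda-\frac{DM_i^2}{W_i}.
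\end{equation}
By Lemma~\ref{lem:half}, we have $W\ge(D+1)W_i/2$. Also $M^2\le M_i^2+2M\Lambda$, and $2\Gamma\le D(D+1)$ for $D\ge2$. Hence
\[
\frac{\Gamma M^2}W\le\frac{\Gamma M_i^2}W+2\Gamma\Lambda\le\frac{DM_i^2}{W_i}+2\Gamma\Lambda .
\]
Adding this to \eqref{eq:children} gives \eqref{eq:goal} and completes the induction.

Finally, let $x$ attain the maximum in \eqref{eq:rho}, and take the uniform source on $\lfloor xD^h\rfloor$ symbols. By \eqref{eq:lambda}, its redundancy tends to $\rho_D$ as $h\to\infty$.
\end{IEEEproof}

\section{Implementation and Numerical Values}\label{sec:implementation}

By Thm.~\ref{thm:split}, an encoder may minimize $\sum_iW_i^2$ in place of \eqref{eq:gini} and keep both guarantees. This objective can be minimized by a standard dynamic program.

For a group of $N>D$ symbols, let $P_r$ be the total weight of its first $r$ symbols. Set $F_1(r)=P_r^2$, and for $2\le d\le D$ set
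\[
F_d(r)=\min_{d-1\le s<r}\bigl\{F_{d-1}(s)+(P_r-P_s)^2\bigr\},\qquad d\le r\le N .
\]
Tracing back from $F_D(N)$ yields a split that satisfies \eqref{eq:constraint}. The cost is $O(DN^2)$ arithmetic operations.

The constants of Thms.~\ref{thm:main} and~\ref{thm:pmax}, rounded to three decimals, are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$D$ & 2 & 3 & 4 & 5 & 6 & 8 & 16 & 256\\ \hline
$c_D$ & 2 & 3 & 3.755 & 4.287 & 4.642 & 5.333 & 8 & 64\\
$\rho_D$ & 0.086 & 0.369 & 0.500 & 0.569 & 0.613 & 0.667 & 0.750 & 0.875
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:conclusion}

Kraj\v{c}i \emph{et al.} \cite{KLMM} bounded the redundancy of binary and ternary Fano codes by $1-p_{\min}$ and conjectured the bound for larger code alphabets. We have proved it for every $D$ and every source with at least $D$ symbols, with the best coefficient of $p_{\min}$. The proof rests on a balance constraint between all pairs of parts, which holds for every strictly Schur-convex splitting criterion and every tie-breaking rule.

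The same constraint determines the worst-case redundancy as the largest probability tends to zero. This limit is Gallager's constant $\sigma$ for $D=2$, and $1-\log_D2$ for $D\ge3$. The best coefficient of $p_1$ in Thm.~\ref{thm:pmax} remains open. In particular, we do not know whether binary Fano codes satisfy Gallager's bound $p_1+\sigma$ itself.

\end{document}
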